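\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[The Busemann-Petty problem in curved spaces]
{An elementary solution of the Busemann-Petty problem\\ in hyperbolic and spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskin proved that the Busemann-Petty problem has an affirmative answer in a hemisphere exactly when
$n\le 4$, and in the hyperbolic space only when $n=2$. We give a short self-contained proof that
uses neither the Fourier transform nor the solution of the Euclidean problem. All counterexamples
come from a truncated cylinder and two explicit polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be convex bodies in a space of dimension $n\ge2$, both symmetric about a point $o$,
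and suppose that
\begin{equation}\label{eqn:condition}
\vol_{n-1}(K\cap H)\le \vol_{n-1}(L\cap H)
\end{equation}
for every totally geodesic hyperplane $H$ through $o$. The Busemann-Petty problem is to decide
whether this forces $\vol_n(K)\le \vol_n(L)$. In $\mathbb R^n$ it does precisely when $n\le4$; the
history can be found in \cite{GKS} and \cite{Zh}. For the spherical space $\mathbb S^n$, where the
bodies are taken in the open hemisphere centered at $o$, and for the hyperbolic space
$\mathbb H^n$, the problem was solved by V.~Yaskin \cite{Y}.

\begin{Thm}\label{Thm:S}
In $\mathbb S^n$ with $n\le4$, condition {\rm(\ref{eqn:condition})} implies
$\vol_n(K)\le\vol_n(L)$. For each $n\ge5$ there is a pair of symmetric convex bodies in
$\mathbb S^n$ satisfying {\rm(\ref{eqn:condition})} with $\vol_n(K)>\vol_n(L)$.
\end{Thm}

\begin{Thm}\label{Thm:H}
For each $n\ge3$ there is a pair of symmetric convex bodies in $\mathbb H^n$ satisfying
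{\rm(\ref{eqn:condition})} with $\vol_n(K)>\vol_n(L)$.
\end{Thm}

For $n=2$ the sections are segments, so in both spaces (\ref{eqn:condition}) says that $K\subset L$.
From now on $n\ge3$.

The proof in \cite{Y} uses the Fourier transform of distributions, Koldobsky's spherical Parseval
formula, the formulas of \cite{GKS} for derivatives of parallel section functions, and both halves
of the Euclidean solution. We need none of these. Apart from standard facts about the two spaces,
the only result we quote is Brunn's theorem. The main simplification is in the counterexamples.
Instead of inverting a transform and locating its negative values, we write down the perturbation:
\[
(n^2-1)\theta_n^4-6(n-1)\theta_n^2+3\quad\text{in }\mathbb S^n,\qquad\qquad
1-2\theta_n^2\quad\text{in }\mathbb H^n .
\]
The first polynomial equals $(n-2)(n-4)$ at the poles, and this is where the condition $n\ge5$
enters.

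The general scheme is due to E.~Lutwak \cite{L}. Lemmas \ref{Lem:compare} and \ref{Lem:perturb}
are versions of the elementary inequality and the perturbation argument of A.~Zvavitch \cite{Zv1},
which are also used in \cite{Y}. The auxiliary norm in the affirmative part appears in \cite{Y} in
other coordinates. Proposition \ref{Prop:four} is the theorem of R.~Gardner \cite{G2} and G.~Zhang
\cite{Zh} that symmetric convex bodies in $\mathbb R^3$ and $\mathbb R^4$ are intersection bodies.
Our proof of it is a finite-difference variant of the argument of F.~Barthe, M.~Fradelizi and
B.~Maurey \cite{BFM}, and needs no smoothness; see \cite{LLX} for a recent Fourier-analytic
generalization. Cylinders have served as counterexamples in \cite{Gi}, \cite{P}, \cite{G1}, in the
hyperbolic construction of \cite{Y}, and recently in \cite{Zv2}. Our quartic is a radial integral of
the fourth derivative of a Gaussian density, so it is related to A.~Koldobsky's second derivative
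test \cite{K}, which was applied to cylinders in \cite{A}. We are not aware of an earlier use of the
two polynomials for this problem.

\section{Preliminaries}

Put $(s,c,\delta)=(\sin,\cos,1)$ in the spherical case and $(s,c,\delta)=(\sinh,\cosh,-1)$ in the
hyperbolic case, so that $c^2+\delta s^2=1$. We use geodesic polar coordinates $(r,\theta)$ about
$o$, where $\theta\in S^{n-1}$, and $r<\pi/2$ in the hemisphere. The metric is
$dr^2+s(r)^2d\theta^2$, and $s$ is increasing. The totally geodesic hyperplanes through $o$ are the
sets $H_\xi=\{(r,\theta):\theta\perp\xi\}$, $\xi\in S^{n-1}$. A {\bf symmetric convex body} is a
compact set with interior points that is invariant under $\theta\mapsto-\theta$ and contains the
geodesic segment between any two of its points. Such a body has the form
$K=\{r\le r_K(\theta)\}$.

The central projection $(r,\theta)\mapsto \frac{s(r)}{c(r)}\,\theta$ maps the hemisphere onto
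$\mathbb R^n$ and $\mathbb H^n$ onto the open unit ball, and it turns geodesic segments into
straight segments. (These are the gnomonic and Klein models; see \cite{R}.) Hence symmetric convex
bodies $K$ correspond to norms $\|\cdot\|_K$ on $\mathbb R^n$ through
$\|\theta\|_K=c(r_K(\theta))/s(r_K(\theta))$. In the spherical case all norms occur, and in the
hyperbolic case exactly those that exceed $1$ on $S^{n-1}$. Since $c^2+\delta s^2=1$,
\begin{equation}\label{eqn:s}
s(r_K(\theta))=\left(\|\theta\|_K^2+\delta\right)^{-1/2}.
\end{equation}

We write $|x|$ for the Euclidean norm and $x=(x',x_n)$ with $x'\in\mathbb R^{n-1}$. An integral
without indicated domain is taken over $S^{n-1}$ with respect to the uniform probability measure.
The {\bf spherical Radon transform} $Rf(\xi)$ is the mean of $f$ over $S^{n-1}\cap\xi^\perp$. For
bounded Borel functions,
\begin{equation}\label{eqn:dual}
\int f\,Rg=\int g\,Rf,
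\end{equation}
because each side is the mean of $f(\theta)g(\xi)$ over all orthonormal pairs $(\theta,\xi)$.

The projection of $e_n$ onto $\xi^\perp$ has length $|\xi'|$, and a coordinate function on
$S^{n-2}$ has second moment $1/(n-1)$ and fourth moment $3/(n^2-1)$. Therefore
\begin{equation}\label{eqn:moments}
R(\theta_n^2)(\xi)=\frac{|\xi'|^2}{n-1},\qquad R(\theta_n^4)(\xi)=\frac{3|\xi'|^4}{n^2-1}.
\end{equation}

\begin{Lem}\label{Lem:compare}
For symmetric convex bodies $K$ and $L$ let
$h(\theta)=\int_{r_K(\theta)}^{r_L(\theta)}s(r)^{n-2}\,dr$. Then {\rm(\ref{eqn:condition})} holds
if and only if $Rh\ge0$, and
\[
\int h\, s(r_K)\ \le\ \frac{\vol_n(L)-\vol_n(K)}{|S^{n-1}|}\ \le\ \int h\, s(r_L).
\]
\end{Lem}

\noindent{\bf Proof.} In polar coordinates,
$\vol_{n-1}(L\cap H_\xi)-\vol_{n-1}(K\cap H_\xi)=|S^{n-2}|\,Rh(\xi)$. Since $s$ is increasing,
\[
s(u)\int_u^v s(r)^{n-2}dr\le\int_u^v s(r)^{n-1}dr\le s(v)\int_u^v s(r)^{n-2}dr,
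\]
whichever of $u,v$ is larger. Take $u=r_K(\theta)$, $v=r_L(\theta)$ and integrate in $\theta$. \qed

\section{Proofs of main results}

We begin with the counterexamples. For $a,b>0$, with $b>1$ in the hyperbolic case, let $C=C_{a,b}$
be the body with norm
\[
\|x\|_C=\max\{a|x'|,\,b|x|\}.
\]
Its central projection is the intersection of a cylinder with a ball.

\begin{Lem}\label{Lem:perturb}
Suppose that $h$ is an even smooth function on $S^{n-1}$ with $Rh\ge0$, and that
$\int h\,s(r_C)<0$ for some $C=C_{a,b}$. Then there are symmetric convex bodies $K$, $L$ satisfying
{\rm(\ref{eqn:condition})} with $\vol_n(K)>\vol_n(L)$.
\end{Lem}

\noindent{\bf Proof.} For $k\in\mathbb N$ the polynomial $P(x)=(a|x'|)^{2k}+(b|x|)^{2k}$ has
positive definite Hessian at every $x\ne0$. The norm $P^{1/2k}$ lies between $\|\cdot\|_C$ and
$2^{1/2k}\|\cdot\|_C$. By (\ref{eqn:s}) we can fix $k$ so large that the body $K$ with this norm
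satisfies $\int h\,s(r_K)<0$.

For $\epsilon$ near $0$ define an even function $r_\epsilon$ on $S^{n-1}$ by
\[
\int_{r_K(\theta)}^{r_\epsilon(\theta)}s(r)^{n-2}\,dr=\epsilon h(\theta).
\]
By the implicit function theorem it is smooth in $(\epsilon,\theta)$, and $r_0=r_K$. Let
$P_\epsilon$ be the extension of $(c(r_\epsilon)/s(r_\epsilon))^{2k}$ to $\mathbb R^n$ that is
homogeneous of degree $2k$. Since $P_0=P$, for small $\epsilon$ the Hessian of $P_\epsilon$ is
positive definite on $S^{n-1}$, and so at every $x\neq0$. Thus $P_\epsilon$ is convex. The set
$L=\{r\le r_\epsilon(\theta)\}$ projects onto $\{P_\epsilon\le1\}$, so it is a symmetric convex
body.

Let $\epsilon>0$. By Lemma \ref{Lem:compare}, the pair $K,L$ satisfies (\ref{eqn:condition}) and
\[
\vol_n(L)-\vol_n(K)\le\epsilon\,|S^{n-1}|\int h\,s(r_\epsilon).
\]
As $\epsilon\to0$ the last integral tends to $\int h\,s(r_K)<0$. \qed

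\medskip
\noindent{\bf Proof of Theorem \ref{Thm:S} for $n\ge5$.} Let
\[
h(\theta)=(n^2-1)\theta_n^4-6(n-1)\theta_n^2+3 .
\]
By (\ref{eqn:moments}),
\[
Rh(\xi)=3|\xi'|^4-6|\xi'|^2+3=3\xi_n^4\ge0.
\]
The density of $t=\theta_n$ is proportional to $(1-t^2)^{(n-3)/2}$ on $S^{n-1}$, and to
$(1-t^2)^{(n-4)/2}$ on $S^{n-1}\cap e_1^\perp$. Since $|\theta'|=(1-t^2)^{1/2}$ and $h$ depends only
on $t$, it follows that
\[
\int\frac{h(\theta)}{|\theta'|}\,d\theta=\mathrm{const}\cdot Rh(e_1)=0 .
\]
Now $h(\pm e_n)=(n-2)(n-4)>0$, so there is $\eta\in(0,1)$ such that $h>0$ on the two caps
$\{|\theta'|<\eta\}$. Subtracting the preceding identity, we get
\begin{equation}\label{eqn:caps}
\int\frac{h(\theta)}{\max\{|\theta'|,\eta\}}\,d\theta
=\int_{\{|\theta'|<\eta\}}h(\theta)\left(\frac1\eta-\frac1{|\theta'|}\right)d\theta<0 .
\end{equation}
For $C=C_{a,a\eta}$, formula (\ref{eqn:s}) gives
\[
a\sin r_C(\theta)=\left(\max\{|\theta'|,\eta\}^2+a^{-2}\right)^{-1/2},
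\]
which tends uniformly to $1/\max\{|\theta'|,\eta\}$ as $a\to\infty$. By (\ref{eqn:caps}),
$\int h\sin r_C<0$ for large $a$, and Lemma \ref{Lem:perturb} applies. \qed

\medskip
For the affirmative part we use Brunn's theorem, an immediate consequence of the Brunn-Minkowski
inequality (see \cite{S}): among parallel hyperplane sections of an origin-symmetric convex body in
Euclidean space, the one through the origin has the largest volume.

\begin{Prop}\label{Prop:four}
Let $\|\cdot\|$ be a norm on $\mathbb R^n$, $n=3$ or $4$. Then $1/\|\theta\|$ is a uniform limit on
$S^{n-1}$ of functions $Rg$, where $g$ is non-negative, bounded and Borel.
\end{Prop}

\noindent{\bf Proof.} Let $n=4$. Denote the unit ball of the norm by $M$, and the Euclidean
$3$-volume of $M\cap\{\langle x,\xi\rangle=t\}$ by $A_\xi(t)$. By Brunn's theorem,
\[
g_t(\xi)=\frac{A_\xi(0)-A_\xi(t)}{2\pi t^2}\ge0\qquad(t>0).
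\]
Fix $\theta\in S^3$. For $y$ in the $3$-dimensional space $\theta^\perp$ let $F(y)$ be the length of
the chord $M\cap(y+\mathbb R\theta)$, and let $f(r)$ be the mean of $F$ over the sphere $|y|=r$.

If $\xi\perp\theta$, then by Fubini's theorem $A_\xi(t)$ is the integral of $F$ over the plane
$\{y\in\theta^\perp:\langle y,\xi\rangle=t\}$. Averaging over $\xi$ amounts to keeping the plane
fixed and averaging $F$ over the rotations of $\theta^\perp$. So for $t\ge0$ the mean of $A_\xi(t)$
over $\xi\in S^3\cap\theta^\perp$ is
\[
\int_{\mathbb R^2}f\big(\sqrt{t^2+|z|^2}\big)\,dz=2\pi\int_t^\infty f(r)\,r\,dr ,
\]
and consequently
\[
Rg_t(\theta)=\frac1{t^2}\int_0^t f(r)\,r\,dr .
\]
By the triangle inequality, $\|y+u\theta\|$ differs from $|u|\,\|\theta\|$ by at most $\|y\|$ for
all $u\in\mathbb R$. Hence
\[
\left|F(y)-\frac2{\|\theta\|}\right|\le\frac{2\|y\|}{\|\theta\|}\le B|y|,
\]
where $B$ depends only on the norm. It follows that $|Rg_t(\theta)-1/\|\theta\||\le Bt/3$ for all
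$\theta$, and we let $t\to0$.

For $n=3$ apply this to the norm $\max\{\|x\|,|x_4|\}$ on $\mathbb R^3\times\mathbb R$, and put
\[
\tilde g_t(\zeta)=\frac12\int_{-\pi/2}^{\pi/2}g_t(\zeta\cos\phi+e_4\sin\phi)\cos\phi\,d\phi\ge0,
\qquad\zeta\in S^2 .
\]
For $\theta\in S^2$, spherical coordinates on $S^3\cap\theta^\perp$ with poles $\pm e_4$ show that
$R\tilde g_t(\theta)=Rg_t(\theta)$, where the transform on the left is that of $S^2$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:S} for $n=3,4$.} Let $K$ and $L$ satisfy
(\ref{eqn:condition}), and let $h$ be as in Lemma \ref{Lem:compare}, so that $Rh\ge0$. By
(\ref{eqn:s}), $\sin r_K$ is the reciprocal on $S^{n-1}$ of the norm $(\|x\|_K^2+|x|^2)^{1/2}$. By
Proposition \ref{Prop:four} it is a uniform limit of functions $Rg_j$ with $g_j\ge0$. Lemma
\ref{Lem:compare} and (\ref{eqn:dual}) now give
\[
\frac{\vol_n(L)-\vol_n(K)}{|S^{n-1}|}\ge\int h\sin r_K=\lim_{j\to\infty}\int h\,Rg_j
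=\lim_{j\to\infty}\int g_j\,Rh\ge0 .
\]
\qed

\medskip
In the hyperbolic space the sign in (\ref{eqn:s}) is reversed. This allows $s(r_C)$ to be
arbitrarily large on two fixed caps while it stays bounded away from them.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:H}.} Let $h(\theta)=1-2\theta_n^2=2|\theta'|^2-1$. Since
$n\ge3$, formula (\ref{eqn:moments}) gives
\[
Rh(\xi)=1-\frac{2|\xi'|^2}{n-1}\ge0 .
\]
Take $C=C_{2,b}$ with $b>1$. Where $h>0$ we have $\|\theta\|_C^2\ge4|\theta'|^2>2$, so
$\sinh r_C<1$ by (\ref{eqn:s}). Thus $h\sinh r_C\le1$ on the whole sphere. On the caps
$\{|\theta'|\le1/2\}$ we have $h\le-1/2$ and $\sinh r_C=(b^2-1)^{-1/2}$. If $m>0$ is the measure of
these caps, then
\[
\int h\sinh r_C\le1-\frac{m}{2\sqrt{b^2-1}} .
\]
This is negative for $b$ close to $1$, and Lemma \ref{Lem:perturb} applies. \qed

\begin{Rmk}
With $(s(r),c(r),\delta)=(r,1,0)$, the proof of Theorem \ref{Thm:S} also solves the Euclidean
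problem in all dimensions.
\end{Rmk}

\end{document}
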